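\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\begin{document}
\title{On the Number of Critical Points of the Moser-Onofri-Aubin Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized critical points of the Moser-Onofri-Aubin functional $J_\alpha$ are the solutions of
$$
\Delta u+2\rho(e^u-1)=0\quad\text{on }S^2,\qquad \rho=1/\alpha .
$$
For $\rho>1$, zero is known to be the only solution exactly when $\rho\le 2$ or $\rho=3$. We determine all solutions, with no additional hypothesis, for $\rho$ in an open interval around $3$. Up to rotation there are exactly two to the left of $3$, both axially symmetric. There are exactly three to the right of $3$, the third having the symmetry group of a triangular prism. We also prove that for $2<\rho\le3$ every solution is symmetric about two orthogonal planes. We do not settle whether axial symmetry holds on the whole interval $2<\rho<3$.
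\end{abstract}

\section{Introduction}

Write $dA$ for the area element of the unit sphere $S^2\subset\mathbb R^3$, and put $d\omega=dA/4\pi$. This note concerns the functional
$$
J_\alpha(u)=\frac{\alpha}{4}\int_{S^2}|\nabla u|^2\,d\omega+\int_{S^2}u\,d\omega-\log\int_{S^2}e^u\,d\omega ,\qquad u\in H^1(S^2).
$$
Onofri \cite{O} proved that $J_1\ge0$. Following work of Aubin \cite{A}, Chang and Yang \cite{CY} conjectured that $J_{1/2}(u)\ge0$ whenever $e^ud\omega$ has its center of mass at the origin. With $\rho=1/\alpha$, the critical points of $J_\alpha$ are, modulo constants, the solutions of
\begin{equation}\label{eq}
\Delta u+2\rho(e^u-1)=0\quad\text{on }S^2 .
\end{equation}
We assume $\rho>1$ throughout. Solutions are real analytic, and by the Kazdan-Warner identity \cite{KW} they satisfy
\begin{equation}\label{KW}
\int_{S^2}e^u\,d\omega=1,\qquad \int_{S^2}x\,e^u\,d\omega=\int_{S^2}x\,u\,d\omega=0 .
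\end{equation}

Ghoussoub and Lin \cite{GL} showed that $u\equiv0$ is the only solution for $\rho\le\frac32$. Gui and Moradifam \cite{GM} extended this to $\rho\le2$ with their sphere covering inequality, and so proved the Chang-Yang conjecture. Very recently, Chen, Gui, Moradifam and Zhang \cite{CGMZ} obtained uniqueness at $\rho=3$. No further value can be added to this list, since there are nonzero axially symmetric solutions for $2<\rho<3$ (Lin \cite{L}) and for $\rho>3$ (Dolbeault, Esteban and Tarantello \cite{DET}). Gui and Hu \cite{GH} have also constructed solutions without axial symmetry. To go further one therefore has to address the following\\

\noindent{\bf Question:} What are all the solutions of \eqref{eq} when $\rho>2$?\\

For $\rho\le3$, axial symmetry was proved by Shi, Sun, Tian and Wei \cite{SSTW} for even solutions, and by Gui, Hang, Moradifam and Wang \cite{GHMW} when every great circle bisects $e^ud\omega$. Gui and Moradifam \cite{GM2} weakened these assumptions to
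\begin{center}
$(\mathcal H)$\quad on each great circle, the normal derivative of $u$ has a zero.
\end{center}
Further conditional results at and near $\rho=3$ are described in \cite{CGMZ}.

Our main result answers the Question completely on an interval that reaches past $\rho=3$.

\begin{thm}\label{main}
There is $\eta_0>0$ such that, up to rotations of $S^2$:
\begin{itemize}
\item[(i)] for $3-\eta_0<\rho<3$, equation \eqref{eq} has exactly two solutions, $0$ and $u_\rho$;
\item[(ii)] for $3<\rho<3+\eta_0$, it has exactly three solutions, $0$, $u_\rho$ and $U_\rho$.
\end{itemize}
The function $u_\rho$ is even and axially symmetric, with
$$
u_\rho=\tfrac76(3-\rho)(3x_3^2-1)+O\big((\rho-3)^2\big).
$$
The symmetry group of $U_\rho$ is the group $D_{3h}$, of order $12$, of a regular triangular prism, and $\max U_\rho\to\infty$ as $\rho\downarrow3$.
\end{thm}

The existence of these solutions is known. The new assertion is that there are no others. The main difficulty is the uniqueness of the large solution. The local uniqueness theorems for bubbling solutions in \cite{BJLY,WZ} require a nondegenerate blow-up configuration, and on $S^2$ the rotations make every configuration degenerate.

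Our second result covers all smaller values of $\rho$. It removes $(\mathcal H)$ from the construction of symmetry planes in \cite{GM2}.

\begin{thm}\label{planes}
If $1<\rho\le3$, then every solution of \eqref{eq} is symmetric about two orthogonal planes through the origin.
\end{thm}

By Theorem \ref{main}, the same conclusion holds for all $1<\rho<3+\eta_0$.

\section{The axially symmetric branch}

Bounded solutions with $\rho$ near $3$ are controlled by the result of \cite{CGMZ}.

\begin{thmA}
For $\rho=3$, the only solution of \eqref{eq} is $u\equiv0$.
\end{thmA}

Indeed, suppose that $u_n$ solves \eqref{eq} with $\rho_n\to3$ and $\max u_n\le C$. By elliptic estimates and $\int e^{u_n}d\omega=1$, the sequence is precompact in $C^{2,1/2}(S^2)$. Hence $u_n\to0$. The solutions near $0$ are found by a standard equivariant bifurcation argument.

\begin{prop}\label{small}
There is a rotation invariant neighborhood $\mathcal N$ of $0$ in $C^{2,1/2}(S^2)$ such that, for $\rho\ne3$ close to $3$, the nonzero solutions in $\mathcal N$ are the rotations of a single function $u_\rho$. This function has the properties stated in Theorem \ref{main}.
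\end{prop}

\begin{proof}
The kernel of $\Delta+6$ consists of the functions $Y_B=x\cdot Bx$, with $B$ symmetric and trace-free. By Lyapunov-Schmidt reduction, the small solutions are $u=Y_B+h(B,\rho)$, where $h=O(|B|^2)$ is orthogonal to the kernel and $B$ solves a matrix equation $E(B,\rho)=0$. Both $h$ and $E$ are analytic and $O(3)$-equivariant.

In $\mathbb R^3$ we have $\Delta(Y_B^2)=8\,x\cdot B^2x$ and $\Delta(|x|^2Y_B)=14\,Y_B$. This determines the projection of $Y_B^2$ on the kernel, and gives
$$
E(B,\rho)=(2\rho-6)B+\tfrac{4\rho}{7}\Big(B^2-\tfrac13(\tr B^2)I\Big)+O(|B|^3).
$$
After a rotation, $B=\diag(b_1,b_2,b_3)$. By equivariance $E$ is diagonal, and $E_{ii}=E_{jj}$ whenever $b_i=b_j$. So for $\{i,j,k\}=\{1,2,3\}$,
$$
E_{ii}-E_{jj}=(b_i-b_j)\Big(2\rho-6-\tfrac{4\rho}{7}b_k+O(|B|^2)\Big).
$$
If $E=0$ and the $b_i$ were distinct, all their differences would be $O(|B|^2)$. This is impossible for small trace-free $B\neq0$. We may therefore take $B=s\diag(-\frac12,-\frac12,1)$, and the equation becomes
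$$
s\big(2\rho-6+\tfrac{2\rho}{7}s+O(s^2)\big)=0 .
$$
It has exactly one small nonzero root, $s=\frac73(3-\rho)+O((\rho-3)^2)$. The corresponding solution inherits the symmetries of $Y_B$.
\end{proof}

\section{Proof of the main theorem}

We use the following description of blow-up. Parts (i) and (ii) are due to Brezis-Merle \cite{BM}, Li-Shafrir \cite{LS} and Li \cite{Li}. Parts (iii) and (iv) are due to Chen and Lin \cite{CL}; see also \cite[Section 2]{BJLY}. We write $\langle f\rangle=\int f\,d\omega$.

\begin{thmB}
Let $u_n$ solve \eqref{eq} with $\rho_n\to3$ and $\max u_n\to\infty$. Along a subsequence there are distinct points $p_1,p_2,p_3$, and small disjoint discs $B_j$ centered at them, with the following properties. Let $\lambda_{n,j}=\max_{B_j}u_n=u_n(x_{n,j})$ and $\eps_{n,j}^2=4e^{-\lambda_{n,j}}/\rho_n$.
\begin{itemize}
\item[(i)] $x_{n,j}\to p_j$ and $e^{u_n}d\omega\rightharpoonup\frac13\sum_j\delta_{p_j}$. Moreover,
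$$
u_n-\langle u_n\rangle\to G:=-2\sum_j\log(1-x\cdot p_j)+\mathrm{const}
$$
in $L^1$, and locally in $C^2$ away from the $p_j$.
\item[(ii)] $2\rho_n\eps_{n,j}^2\,e^{u_n}\big(\exp_{x_{n,j}}(\eps_{n,j}y)\big)\to8(1+|y|^2)^{-2}$ locally uniformly. On all of $S^2$, $e^{u_n}$ is uniformly comparable to $\eps_{n,1}^2\big(\eps_{n,1}^2+\min_j\dist(x,x_{n,j})^2\big)^{-2}$.
\item[(iii)] $\lambda_{n,j}-2\sum_{k\ne j}\log(1-p_j\cdot p_k)$ is independent of $j$ up to $o(1)$.
\item[(iv)] $\int_{B_j}2\rho_ne^{u_n}dA=8\pi+\big(\frac{32\pi}{3}+o(1)\big)\lambda_{n,j}e^{-\lambda_{n,j}}$.
\end{itemize}
\end{thmB}

By \eqref{KW} and (i), $p_1+p_2+p_3=0$. So the $p_j$ form an equilateral triangle on a great circle. The three heights then agree up to $o(1)$ by (iii), and (ii) and (iv) give
\begin{equation}\label{mass}
\rho_n-3=(4+o(1))\,\lambda_{n,1}e^{-\lambda_{n,1}}>0 .
\end{equation}

\begin{thmC}
For every $\rho>3$ close to $3$, equation \eqref{eq} has a solution $U_\rho$, and these can be chosen with $\max U_\rho\to\infty$ as $\rho\downarrow3$.
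\end{thmC}

This is the triangular family of \cite{GH}. It is also a special case of the existence theorem of Esposito and Figueroa \cite{EF}. The triangles above form the minimum set of $-\sum_{j\ne k}\log|p_j-p_k|$, hence a stable critical set, and the sign condition in that theorem reads $24\pi/|S^2|-2>0$.

To compare two solutions we use an identity for the Schwarzian of the metric $e^ug_{S^2}$. Its case $\rho=3$, for a single solution, is formula (2.2) of \cite{CGMZ}.

\begin{lem}\label{schw}
Let $u,\tilde u$ solve \eqref{eq} with the same $\rho$. In a complex coordinate in which the metric is $m|dz|^2$, put
$$
w=u-\tilde u,\qquad \Omega=m^{-1}e^{-(u+\tilde u)/2},\qquad \tau=\Omega^{-1}(\Omega w_z)_z .
$$
Then $\tau_{\bar z}=-\frac{\rho-1}{2}\,m\,w_z$.
\end{lem}

\begin{proof}
The function $v=u+\log m$ satisfies $v_{z\bar z}=-\frac\rho2e^v+\frac{\rho-1}{2}m$. Therefore
$$
\big(v_{zz}-\tfrac12v_z^2\big)_{\bar z}=\tfrac{\rho-1}{2}(m_z-mv_z)=-\tfrac{\rho-1}{2}\,m\,u_z .
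$$
Subtract the same identity for $\tilde u$.
\end{proof}

The next proof follows the general plan of \cite{BJLY}: normalize the difference, take inner and outer limits, and relate them by a Pohozaev identity. Here Lemma \ref{schw} supplies the pointwise estimates, and \eqref{KW} identifies the degenerate directions.

\begin{prop}\label{unique}
Let $u_n$ and $\tilde u_n$ be two sequences as in Theorem B, with the same $\rho_n$ and the same points $p_j$. Then, along a subsequence, $u_n=\tilde u_n\circ g_n$ for rotations $g_n\to I$.
\end{prop}

\begin{proof}
We mostly omit the index $n$, and pass to subsequences freely. By \eqref{mass}, the six heights of $u$ and $\tilde u$ agree up to $o(1)$. Put $\eps=\eps_{n,1}$ and $\Lambda=\log(1/\eps)$.\\

\noindent{\it Step 1. Choice of the rotation.}
For every smooth function $Z$,
\begin{equation}\label{moment}
\int_{S^2}Ze^u\,d\omega=\frac13\sum_jZ(x_{n,j})+o(\eps).
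\end{equation}
To see this, expand $Z$ at $x_{n,j}$. The mass of $B_j$ is $\frac13+O(\eps^2\Lambda)$ by (iv). The linear term contributes $o(\eps)$ by (ii) and dominated convergence. Everything else is $O(\eps^2\Lambda)$.

Taking $Z=x$ gives $\sum_jx_{n,j}=o(\eps)$. The sum map $(S^2)^3\to\mathbb R^3$ is a submersion at $(p_1,p_2,p_3)$, and its zero set is the $SO(3)$-orbit of that point. Hence, after rotating $u$ and $\tilde u$ by rotations tending to $I$, the maximum points of both are $p_j+o(\eps)$. For the same reason,
\begin{equation}\label{rigid}
v_j\perp p_j,\quad \sum_jv_j=0\quad\Longrightarrow\quad v_j=a\times p_j\ \text{ for some }a\in\mathbb R^3 .
\end{equation}

Write $L_a=(a\times x)\cdot\nabla$. Choose a smooth $Y:S^2\to\mathbb R^3$ of mean zero such that $a\mapsto\langle Y L_aG\rangle$ is invertible. Applying \eqref{moment} with $-\Delta Z=Y$ gives $\langle Y(u-\tilde u)\rangle=o(\eps)$. The maps $g\mapsto\langle Y\,\tilde u\circ g\rangle$ converge in $C^2(SO(3))$ to $g\mapsto\langle Y\,G\circ g\rangle$. By the inverse function theorem, a further rotation of $\tilde u$ through an angle $o(\eps)$ achieves
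\begin{equation}\label{orth}
\langle Y(u-\tilde u)\rangle=0 .
\end{equation}

Suppose that $u\not\equiv\tilde u$ for all large $n$. Let $\sigma=(\eps^2+\min_j\dist(x,p_j)^2)^{1/2}$, and let $\psi$ be the positive multiple of $u-\tilde u$ for which
\begin{equation}\label{norm}
\max_{S^2}\frac{|\nabla\psi|}{\sigma^{-2}+\Lambda^{-1}\sigma^{-3}}=1 .
\end{equation}
We shall show that this maximum tends to $0$.\\

\noindent{\it Step 2. The outer limit.}
Integrating \eqref{norm} gives
\begin{equation}\label{osc}
|\psi-\langle\psi\rangle|\le C(\sigma^{-1}+\Lambda^{-1}\sigma^{-2}),\qquad \|\psi-\langle\psi\rangle\|_{L^1}\le C .
\end{equation}
By \eqref{KW}, $\psi$ vanishes somewhere, so $|\psi|\le C/(\Lambda\eps^2)$. Also
\begin{equation}\label{lin}
\Delta\psi+c\,\psi=0,\qquad c=2\rho\int_0^1e^{tu+(1-t)\tilde u}\,dt .
\end{equation}
Away from the $p_j$ we have $c=O(\eps^2)$ in $C^1$, so $c\psi\to0$ there in $C^1$. Hence $\psi-\langle\psi\rangle$ converges locally in $C^2$ to a harmonic function $\Psi$ on $S^2\setminus\{p_1,p_2,p_3\}$.

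Near $p_j$ use the stereographic coordinate $z$ centered at $p_j$, with $m=(1+|z|^2/4)^{-2}$. The function $\Psi_z$ is holomorphic, and it is $O(|z|^{-2})$ by \eqref{norm}. With the residue theorem we get
\begin{equation}\label{laurent}
\Psi_z=\frac{d_j}{z^2}+\frac{F_j}{z}+\text{holomorphic},\qquad F_1+F_2+F_3=0 .
\end{equation}

\noindent{\it Step 3. An expansion near $p_j$.}
We work in a fixed small disc $|z|\le r_0$. Multiply the weight $\Omega$ of Lemma \ref{schw} by $\frac43\eps^2$. By Theorem B(ii), $\Omega$ is then comparable to $\sigma^4$, and $\eps^{-4}\Omega(\eps y)\to(1+|y|^2)^2$. Define $\tau$ with $\psi$ in place of $w$, and put $\xi=\Omega\psi_{\bar z}$. Then
\begin{equation}\label{system}
\tau_{\bar z}=-\tfrac{\rho-1}{2}\,m\,\psi_z,\qquad \xi_{\bar z}=\Omega\,\bar\tau .
\end{equation}

We first claim that $|\tau|\le C\sigma^{-2}$ for $|z|\le r_0/2$. By Step 2, $\tau$ is bounded on $|z|=r_0$. By the Cauchy-Pompeiu formula it thus suffices to estimate $\int m\psi_\zeta\,(\zeta-z)^{-1}d^2\zeta$. The disc $|\zeta-z|<\sigma(z)/2$ contributes $O(\sigma(z)^{-2})$ by \eqref{norm}. On its complement we integrate by parts, and \eqref{osc} bounds both the boundary terms and the interior term by $C\sigma(z)^{-2}$. This proves the claim.

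Consequently $|\xi_{\bar z}|\le C\sigma^2$, while $|\xi|\le C(\sigma^2+\sigma/\Lambda)$ by \eqref{norm}. Apply the Cauchy-Pompeiu formula to $\xi$ on the disc of radius $r_0/2$. The region $|\zeta|<\eps$ contributes $O(\eps^3)$. Elsewhere we insert
$$
\frac1{\zeta-z}=\frac1\zeta+\frac z{\zeta^2}+\frac{z^2}{\zeta^3}+\frac{z^3}{\zeta^3(\zeta-z)},
$$
whose last term contributes $O(|z|^3\log(1/|z|))$. So for $|z|\le r_0/4$,
\begin{equation}\label{taylor}
\xi=a_0+a_1z+a_2z^2+O(\sigma^{5/2}).
\end{equation}
Taking Fourier coefficients on the circles of radii $\eps$, $1/\Lambda$ and $r_0/4$, we find
$$
|a_0|\le C\eps/\Lambda,\qquad |a_1|\le C/\Lambda,\qquad |a_2|\le C .
$$
Let $\beta_0=\lim\Lambda a_0/\eps$ and $\beta=\lim\Lambda a_1$.\\

\noindent{\it Step 4. The inner limit.}
The functions $\Lambda\eps^2\psi(\eps y)$ are bounded. By \eqref{lin} and \eqref{taylor} they converge locally in $C^1$ to a real function $\phi$ satisfying
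$$
\phi_{y\bar y}=-\frac{2\phi}{(1+|y|^2)^2},\qquad \phi_{\bar y}=\frac{\beta_0+\beta y}{(1+|y|^2)^2}.
$$
Substituting the second equation into the first gives
$$
\phi=\frac{\beta(|y|^2-1)+2\beta_0\bar y}{2(1+|y|^2)} .
$$
Since $\phi$ is real, $\beta$ is real and $\beta_0=0$. By \eqref{osc}, $|\phi(y)-\lim\Lambda\eps^2\langle\psi\rangle|\le C(1+|y|^2)^{-1}$. Letting $y\to\infty$, we see that $\beta=2\lim\Lambda\eps^2\langle\psi\rangle$. In particular, $\beta$ is the same at all three points.\\

\noindent{\it Step 5. Proof that $\beta=0$ and $F_j=0$.}
For fixed small $r$, Stokes' formula and \eqref{system} give
\begin{equation}\label{poh}
\oint_{|z|=r}z\tau\,dz=-i(\rho-1)\int_{|z|<r}\frac{m\,z\,\bar\xi}{\Omega}\,d^2z .
\end{equation}
The triangle is invariant under $z\mapsto-z$, so $G+4\log|z|$ is smooth and even in $z$. Hence the limit of $(\log\Omega)_z$ is $2/z+O(|z|)$. By \eqref{laurent}, the limit of $\tau$ is
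$$
\Psi_{zz}+\Big(\frac2z+O(|z|)\Big)\Psi_z=\frac{F_j}{z^2}+O(|z|^{-1}).
$$
So the left side of \eqref{poh} tends to $2\pi iF_j+O(r)$.

On the right side we use \eqref{taylor}. The term with $a_0$ is $O(|a_0|/\eps)=o(1)$. The term with $a_2$ and the remainder are $O(r)$. The term with $a_1$ tends to $-2i\kappa_j\beta$, where
$$
\kappa_j=\lim\frac1\Lambda\int_{|z|<r}\frac{m|z|^2}{\Omega}\,d^2z .
$$
This number is positive, finite and independent of $r$, because $\Omega$ is comparable to $\sigma^4$. Letting $r\to0$ yields $\pi F_j=-\kappa_j\beta$. As $\sum_jF_j=0$, we conclude that $\beta=0$ and that every $F_j$ vanishes.\\

\noindent{\it Step 6. Conclusion.}
Since $\beta_0=\beta=0$, the expansion \eqref{taylor} improves \eqref{osc} to
$$
|\psi-\langle\psi\rangle|\le C\sigma^{-1}+o(1)\Lambda^{-1}\sigma^{-2}.
$$
Thus $\psi-\langle\psi\rangle\to\Psi$ in $L^1(S^2)$. By \eqref{KW} and \eqref{orth}, $\langle x\Psi\rangle=0$ and $\langle Y\Psi\rangle=0$.

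By \eqref{laurent} with $F_j=0$, there are vectors $v_j\perp p_j$ such that
$$
\Psi=\sum_j\frac{2\,v_j\cdot x}{1-x\cdot p_j}+\mathrm{const}.
$$
Indeed, the $j$-th summand is harmonic away from $p_j$, and $v_j$ can be chosen to match the pole of $\Psi$ there. Direct integration gives $\langle x\Psi\rangle=\sum_jv_j$. So \eqref{rigid} shows that $\Psi=-L_aG+\mathrm{const}$ for some $a$, and $\langle Y\Psi\rangle=0$ forces $a=0$.

Therefore $\nabla\psi\to0$ locally uniformly away from the $p_j$. Evaluating \eqref{taylor} on $|z|=r$ gives $\limsup|a_2|\le Cr^{1/2}$ for every small $r$, so $a_2\to0$. Near each $p_j$ we now have
$$
|\nabla\psi|\le C\sigma^{-4}|\xi|\le\big(o(1)+C\sigma^{1/2}\big)\big(\sigma^{-2}+\Lambda^{-1}\sigma^{-3}\big).
$$
These two facts contradict \eqref{norm}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The solutions in $\mathcal N$ are given by Proposition \ref{small}. By Theorem A, every sequence of solutions outside $\mathcal N$ with $\rho_n\to3$ blows up. By \eqref{mass} there is then no solution outside $\mathcal N$ for $\rho<3$ close to $3$, which proves (i).

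For $\rho>3$ close to $3$ there is at least one such solution, by Theorem C. Suppose there were two, not related by a rotation, along a sequence $\rho_n\downarrow3$. We could rotate their blow-up triangles into the same position and contradict Proposition \ref{unique}. This proves (ii).

It remains to identify the symmetry group $\mathcal G_n\subset O(3)$ of $U_{\rho_n}$, along any sequence as in Theorem B. Let $D_{3h}$ be the stabilizer of $\{p_1,p_2,p_3\}$. For large $n$, each element of $\mathcal G_n$ is close to a unique element of $D_{3h}$, and this defines a homomorphism $\mathcal G_n\to D_{3h}$. It is injective because $O(3)$ has no small subgroups. It is surjective, along a subsequence, by Proposition \ref{unique} applied to $U_{\rho_n}$ and $U_{\rho_n}\circ\gamma$ for each $\gamma\in D_{3h}$. Elements of $O(3)$ of order at most $6$ have only finitely many possible traces, so the isomorphism preserves traces for large $n$. Hence $\mathcal G_n$ is conjugate to $D_{3h}$. \hfill$\square$

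\section{Two planes of symmetry}

The difference $w$ of two distinct solutions is analytic and solves an equation of the form \eqref{lin}. Near a zero of order $k$, its leading term is therefore a harmonic polynomial of degree $k$. We call the zero {\it singular} if $k\ge2$.

In \cite{GM,SSTW,GHMW,GM2}, singular zeros are limited by counting nodal domains and applying the sphere covering inequality. We obtain the bound that we need directly from Lemma \ref{schw}. The function $R$ below is a two-solution relative of the auxiliary function in \cite[Section 2]{CGMZ}.

\begin{lem}\label{count}
Let $u\not\equiv\tilde u$ solve \eqref{eq}, and let $k_1,\dots,k_N$ be the orders of the singular zeros of $w=u-\tilde u$. Then
$$
\sum_j(k_j-1)<2(\rho-1).
$$
In particular, the sum is at most $3$ when $\rho\le3$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{schw}, the functions
$$
Q=\Omega|w_z|^2,\qquad R=Q+2\rho\big(\cosh(w/2)-1\big)
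$$
are globally defined, and $R$ vanishes exactly at the singular zeros. Since $\Omega w_{z\bar z}=-\rho\sinh(w/2)$, we have
$$
R_z=\Omega\,\tau\,w_{\bar z},\qquad R_{z\bar z}=\Omega|\tau|^2-\tfrac{\rho-1}{2}\,mQ .
$$
Hence, where $R>0$,
$$
\Delta\log R=\frac{4\Omega|\tau|^2(R-Q)}{mR^2}-2(\rho-1)\frac QR\ \ge\ -2(\rho-1)\frac QR .
$$
At the $j$-th singular zero, the leading term of $R$ is a positive multiple of $|z|^{2(k_j-1)}$. Integrating outside small discs around these points and shrinking the discs, we get
$$
4\pi\sum_j(k_j-1)\le2(\rho-1)\int_{S^2}\frac QR\,dA<8\pi(\rho-1). \qedhere
$$
\end{proof}

For $a\in S^2$, let $H_a$ be the rotation through the angle $\pi$ about $a$. As in \cite{GM2}, symmetry will be forced by the Euler characteristic of $S^2$. We use these half-turns in place of reflections, and this is what makes $(\mathcal H)$ unnecessary.

\begin{prop}\label{half}
If $1<\rho\le3$ and $u$ solves \eqref{eq}, then $u=u\circ H_a$ for some $a\in S^2$.
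\end{prop}

\begin{proof}
Suppose that $w_a=u-u\circ H_a\not\equiv0$ for every $a$. Note that
$$
w_{-a}=w_a,\qquad w_a\circ H_a=-w_a,\qquad \nabla w_a(\pm a)=2\nabla u(\pm a).
$$
Thus $w_a$ vanishes to odd order at $\pm a$, and its other singular zeros come in pairs. Let $\mathcal C$ be the set of critical points of $u$. Lemma \ref{count} leaves only the following possibilities.
\begin{itemize}
\item[(a)] If $a\notin\mathcal C\cup(-\mathcal C)$, then $w_a$ has either no singular zero or exactly two, $p$ and $H_ap$. In the second case both are nondegenerate saddles.
\item[(b)] If $c\in\mathcal C$, then $c$ is the only singular zero of $w_c$, and it has order $3$. In particular, $\mathcal C\cap(-\mathcal C)=\emptyset$.
\end{itemize}

\noindent{\it Step 1. The nodal set for $a$ near $\mathcal C$.}
Let $c\in\mathcal C$, and follow the nodal line of $w_c$ from $-c$ in both directions. The two directions are exchanged by $H_c$. The line cannot close up without meeting $c$, because a reflection of a circle has two fixed points. So its two halves reach $c$, along opposite rays. There is therefore a unique unit vector $e(c)$ tangent to these rays such that
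$$
w_c=\gamma(c)\im z^3+O(|z|^5),\qquad\gamma(c)>0,
$$
in the positively oriented normal coordinate $z$ with real axis $e(c)$. Both $e$ and $\gamma$ are continuous on $\mathcal C$, since by (b) the nodal set of $w_c$ moves by an isotopy as $c$ varies in $\mathcal C$. Extend them continuously to a neighborhood of $\mathcal C$.

Let $V=\{|\nabla u|<\delta\}$, where $\delta$ is a small regular value of $|\nabla u|$. For $a\in\overline V$, use $e(a)$ to define the coordinate $z$ at $a$ and to regard $\nabla u(a)$ as a complex number. Then
\begin{equation}\label{model}
w_a=\gamma(a)\im(z^3-3\zeta z)+E_a(z),\qquad \zeta=\zeta(a)=-\frac{2i}{3\gamma(a)}\,\overline{\nabla u(a)} .
\end{equation}
Here $E_a$ has zero $2$-jet at $0$, and its third derivatives tend to $0$ uniformly as $|z|+\delta\to0$. By the Poincar\'e-Hopf theorem, the total winding number of $\zeta$ on $\partial V$ is
\begin{equation}\label{degree}
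\deg(\zeta,\partial V)=-2 .
\end{equation}

Fix $M$ large, then $r$ small, and finally $\delta$ small. For $a\in\partial V$, the nodal set of $w_a$ is described in three regions.
\begin{itemize}
\item Outside $|z|<r$, it is regular and $C^1$-close to the nodal set of $w_c$, for a nearest point $c\in\mathcal C$.
\item In $M|\zeta|^{1/2}\le|z|\le r$, it consists of six regular arcs close to the rays $\im z^3=0$.
\item In $|z|\le M|\zeta|^{1/2}$, after rescaling by $|\zeta|^{1/2}$, the function $w_a$ is $C^2$-close to the cubic in \eqref{model}.
\end{itemize}
Write $\zeta=|\zeta|e^{i\theta}$. In the last region $w_a$ has exactly two critical points $\pm p(a)$. As $\delta\to0$,
\begin{equation}\label{value}
p(a)=|\zeta|^{1/2}\big(e^{i\theta/2}+o(1)\big),\qquad w_a(p(a))=-2\gamma|\zeta|^{3/2}\big(\sin\tfrac{3\theta}2+o(1)\big).
\end{equation}
So singular zeros occur only when $\theta$ is close to $0$ or $\pm2\pi/3$. When they occur, the nodal set in $|z|\le r$ is isotopic to that of the cubic with this exact value of $\theta$.

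For these three values put $z=e^{i\theta/2}(y_1+iy_2)$. Then
$$
\im(z^3-3\zeta z)=\cos(3\theta/2)\;y_2\,(3y_1^2-y_2^2-3|\zeta|),
$$
whose zero set is a line together with a hyperbola. Four nodal arcs leave the saddle $p=(|\zeta|^{1/2},0)$. The arc leading to $a$ leaves in the direction $-y_1$. The arc leading to $-a$ is the one asymptotic to the positive real $z$-axis. We read off:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\theta&\text{direction of the arc to }-a&\text{sign between the two arcs}\\ \hline
0&+y_1&\text{(not adjacent)}\\
2\pi/3&-y_2&-\\
-2\pi/3&+y_2&+
\end{array}
\end{equation}

\noindent{\it Step 2. A co-oriented curve of axes.}
Let $K=S^2\setminus(V\cup(-V))$. Let $\Gamma$ be the set of $a\in K$ for which $w_a$ has a singular zero $p$ with the following property. One nodal arc leaving $p$ reaches $a$, and the next arc counterclockwise reaches $-a$, in both cases before meeting a singular zero. The property is unchanged if $p$ is replaced by $H_ap$.

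Suppose that $a_0\in K$ and that $w_{a_0}$ has a singular zero $p$. By (a), $p$ continues to a saddle $p(a)$ of $w_a$ for $a$ near $a_0$. The function $w_a$ has singular zeros exactly when $w_a(p(a))=0$, and then its nodal set is a small isotopic deformation of that of $w_{a_0}$. It follows that $\Gamma$ is compact.

Near $a_0\in\Gamma$, define $s(a)=\pm w_a(p(a))$, where the sign is that of $w_{a_0}$ in the sector between the two distinguished arcs. This definition is also unchanged if $p$ is replaced by $H_{a_0}p$. We obtain a smooth function $s$ on a neighborhood of $\Gamma$ in $K$, with $s^{-1}(0)=\Gamma$.

Take a small $t$ that is a regular value of both $s$ and $s|_{\partial K}$. In a smaller neighborhood of $\Gamma$, the set $\{s=t\}$ is a compact co-oriented curve with boundary on $\partial K$. Hence the signed number of crossings of the level $t$ by $s$ along $\partial K$ is zero.\\

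\noindent{\it Step 3. Counting the crossings.}
Orient $\partial V$ and $\partial(-V)$ as boundaries of $V$ and $-V$, and count upward crossings positively.

By \eqref{table}, $\Gamma\cap\partial V$ is the zero set of $-w_a(p(a))$ on the part of $\partial V$ where $|\theta-2\pi/3|\le\pi/6$, and this function agrees with $s$ near its zeros. By \eqref{value} it is positive where $\theta=\pi/2$ and negative where $\theta=5\pi/6$. The signed number of crossings on $\partial V$ is therefore $-\deg(\zeta,\partial V)=2$.

Similarly, the points $a\in\partial V$ with $-a\in\Gamma$ are the zeros of $w_a(p(a))$ on the part where $|\theta+2\pi/3|\le\pi/6$, and this function agrees with $s(-a)$ near its zeros. It is negative where $\theta=-5\pi/6$ and positive where $\theta=-\pi/2$. So $a\mapsto s(-a)$ has $\deg(\zeta,\partial V)=-2$ signed crossings on $\partial V$. The antipodal map reverses orientation, so $s$ has $2$ signed crossings on $\partial(-V)$.

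The total is $4$, which contradicts Step 2.
\end{proof}

\noindent{\bf Proof of Theorem \ref{planes}.}
By Proposition \ref{half} we may assume that $u=u\circ H_{e_3}$. The remaining step is as in \cite[Section 3]{GM2}. Choose the first two coordinate axes so that the Hessian of $u$ at $e_3$ is diagonal, and let $T_i$ be the reflection $x_i\mapsto-x_i$.

The function $w=u-u\circ T_1$ vanishes at $\pm e_3$ and is invariant under $H_{e_3}$, so its orders at these points are even. Its quadratic part at $e_3$ is zero. If $w\not\equiv0$, the sum in Lemma \ref{count} would be at least $3+1$. Hence $u=u\circ T_1$. Since $T_2=H_{e_3}T_1$, we also have $u=u\circ T_2$. \hfill$\square$

\begin{rem}\label{one}\rm
For $\rho\le3$, axial symmetry now needs $(\mathcal H)$ on a single great circle only, namely $\{x_3=0\}$ in the coordinates above. A zero of the normal derivative there is a singular zero of $w=u-u\circ T_3$. If it lies off the two planes, its reflections give four singular zeros. If it lies on one of them, then by parity it has order at least $3$, and so does its antipode. In both cases Lemma \ref{count} gives $w\equiv0$. Then $u$ is even, and it is axially symmetric by \cite{SSTW}.
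\end{rem}

\noindent
{\bf Concluding remarks.} (i) We expect every solution with $2<\rho<3$ to be axially symmetric. We have proved this only for $\rho>3-\eta_0$. By Theorem \ref{planes} and Remark \ref{one}, a counterexample would have two orthogonal planes of symmetry, and a nowhere vanishing normal derivative on the great circle perpendicular to both.

\noindent
(ii) The number $\eta_0$ comes from compactness, and our proof gives no value for it. The list in Theorem \ref{main}(ii) cannot remain complete across $\rho=4$, where the tetrahedral solutions of \cite{GH} appear. It would be interesting to know whether every solution with $\rho\le4$ is either axially symmetric or invariant under a conjugate of $D_{3h}$.

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire, J. Funct. Anal. 32 (1979).

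\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee and W. Yang, Uniqueness of bubbling solutions of mean field equations, J. Math. Pures Appl. 123 (2019); arXiv:1704.02354.

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).

\bibitem{CY} S.-Y. A. Chang and P. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987).

\bibitem{CL} C.-C. Chen and C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002).

\bibitem{CGMZ} Z. Chen, C. Gui, A. Moradifam and S. Zhang, Uniqueness for the mean field equation on $\mathbb S^2$ and rigidity of stable CMC spheres, arXiv:2612.34686.

\bibitem{DET} J. Dolbeault, M. J. Esteban and G. Tarantello, Multiplicity results for the assigned Gauss curvature problem in $\mathbb R^2$, Nonlinear Anal. 70 (2009).

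\bibitem{EF} P. Esposito and P. Figueroa, Singular mean field equations on compact Riemann surfaces, Nonlinear Anal. 111 (2014); arXiv:1210.6162.

\bibitem{GL} N. Ghoussoub and C.-S. Lin, On the best constant in the Moser-Onofri-Aubin inequality, Comm. Math. Phys. 298 (2010).

\bibitem{GHMW} C. Gui, F. Hang, A. Moradifam and X. Wang, Remarks on a mean field equation on $\mathbb S^2$, arXiv:1905.10842.

\bibitem{GH} C. Gui and Y. Hu, Non-axially symmetric solutions of a mean field equation on $\mathbb S^2$, arXiv:1709.02474.

\bibitem{GM} C. Gui and A. Moradifam, The sphere covering inequality and its applications, Invent. Math. 214 (2018).

\bibitem{GM2} C. Gui and A. Moradifam, Symmetry and rigidity results for the mean field equation and Hawking mass on $\mathbb S^2$, arXiv:2605.15448.

\bibitem{KW} J. Kazdan and F. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974).

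\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999).

\bibitem{LS} Y. Y. Li and I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994).

\bibitem{L} C.-S. Lin, Topological degree for mean field equations on $S^2$, Duke Math. J. 104 (2000).

\bibitem{O} E. Onofri, On the positivity of the effective action in a theory of random surfaces, Comm. Math. Phys. 86 (1982).

\bibitem{SSTW} Y. Shi, J. Sun, G. Tian and D. Wei, Uniqueness of the mean field equation and rigidity of Hawking mass, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{WZ} L. Wu and W. Zou, A simple proof of the uniqueness of blow-up solutions of mean field equations, arXiv:2601.14306.

\end{thebibliography}

\end{document}
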